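\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ot}{\tilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal Blind Detection of the Cosmological Stochastic Background of Gravitational Waves with Independent Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact weak-signal sensitivity of a search for a Gaussian gravitational-wave background when the noise at each site is an unknown linear mixture of independent non-Gaussian sources with unknown distributions. We construct a test, based on delay embedding and independent component analysis, and prove that no test with the same false alarm guarantee is asymptotically more powerful. Its threshold on $\Omega_{GW}$ falls as $T^{-1/2}$ with the observation time. This holds even for one interferometer of unknown noise spectrum, and for co-located interferometers with unknown correlated noise. For separated interferometers the test improves on the generalized cross-correlation statistic, even if that statistic is given the true noise model.
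\end{abstract}

\section{Introduction to the blind search for the Cosmological Stochastic Background (CSB)}

The microwave background first appeared as an excess of noise in a single antenna. Inflation predicts a gravitational counterpart, the CSB, whose spectrum and polarizations depend on the theory of gravity. The CSB is expected to be Gaussian and much weaker than the noise of an interferometer. Since the noise spectrum is not known independently to the required accuracy, the standard search cross-correlates detectors whose noises are assumed independent \cite{AR}.

Izzo, Capozziello and De Laurentis \cite{Izzo} proposed to use one detector, relying only on independence and non-Gaussianity. They applied delay embedding and FastICA to simulated Virgo noise, and recognized sinusoid-like injections by eye down to an amplitude of $10^{-20}$ at 400 Hz. Their work does not determine whether a Gaussian background can be found in this way, at what false alarm probability, or how far the method can be improved.

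The closest earlier result is that of Allen, Creighton, Flanagan and Romano \cite{ACFR}, who derived the locally optimal statistic for known non-Gaussian noise. They dropped its single-detector terms, which are useful only if intrinsic noise can be separated from the background. What remains is the generalized cross-correlation (GCC) statistic, studied further in \cite{Himemoto}. Another statistic for non-Gaussian noise is examined in \cite{MR}. Unknown noise spectra are treated in \cite{Baghi,Muratore} with Gaussian likelihoods, which need some restriction on the noise to break its degeneracy with the signal. Correlated noise is a recognized obstacle for the Einstein Telescope \cite{Janssens}. Independent component analysis (ICA) has been used to subtract noise with environmental monitors \cite{Morisaki}.

Here we find exactly how much of the discarded information survives when the noise spectra, the couplings within each site and the source distributions are all unknown. We then give a test that recovers all of it. To our knowledge both the bound and the test are new.

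Several ingredients are classical. Higher cumulants identify a non-Gaussian linear process and are insensitive to Gaussian additions \cite{LR,SW}. Projection away from nuisance scores is the standard semiparametric method \cite{vdV}. It has been applied to the estimation of the demixing filter in ICA and blind deconvolution \cite{AC,ZAC,CB}. Our estimate of the source scores is score matching \cite{Cox,Hyv}.

\section{Characterization of signal and noise, and the detection limit}

We observe $N$ samples in each of $d\ge1$ channels. A sample is labelled $i=(a,t)$, with channel $a$ and time $t$. A filter $F$ is a sequence of $d\times d$ matrices $F(k)$, with norm $|F|_1=\sum_{a,b,k}|F_{ab}(k)|$. As is usual for frequency-domain likelihoods, filters act cyclically on the record. We identify them with the corresponding block-circulant matrices. The data are
\begin{equation}\label{model}
x=A\eps+\sqrt\theta\,s,\qquad s\sim N(0,H),
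\end{equation}
with $s$ independent of $\eps$. The amplitude $\theta\ge0$ is proportional to $\Omega_{GW}$. The template $H$ is a known stationary covariance that decays exponentially with the lag. It contains the spectral shape and the detector responses, and may include the scalar polarization of $f(R)$ gravity.

The channels are grouped into known \emph{sites}. The filter $A$ does not couple different sites. Within a site it is unknown, and it need not be causal or of minimum phase. The sources $\eps_i$ are independent, and $\eps_{a,t}$ has an unknown density $e^{-\ell_a}$ with mean $0$ and variance $1$. The class $\mathcal N(M)$ consists of the noise models such that:
\begin{itemize}
\item $A$ has an inverse filter $W$, and $|A_{ab}(k)|,|W_{ab}(k)|\le Me^{-|k|/M}$;
\item $\ell_a\in C^5$, its derivatives of orders $2$ to $5$ are bounded by $M$, and $\E\eps_{a,t}^8\le M$;
\item the kurtosis $\kappa_a=\E\eps_{a,t}^4-3$ satisfies $|\kappa_a|\ge1/M$.
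\end{itemize}
This covers ARMA filters without zeros or poles on the unit circle. It covers logistic sources, Student sources with more than eight degrees of freedom, and the two-component Gaussian mixtures of \cite{ACFR,Himemoto}.

Fix $\alpha<1/2$. Let $\Phi$ be the normal distribution function and $\Phi(z_\alpha)=1-\alpha$. We call a sequence of tests \emph{blind} if, for every $M$,
\[
\limsup_{N\to\infty}\ \sup_{\mathcal N(M)}\ \Pr\nolimits_{\theta=0}(\text{detection})\le\alpha .
\]

The score of source $a$ is $\psi_a=\ell_a'$, and its Fisher information is $J_a=\E\psi_a^2$. Integration by parts gives
\begin{equation}\label{stein}
\E[\psi_a f]=\E f'.
\end{equation}
Thus $\E\psi_a=0$, $\E[\eps\psi_a]=1$ and $\E\psi_a'=J_a$. By the Cauchy--Schwarz inequality $J_a\ge1$, with equality only for a Gaussian source. Hence $J_a>1$ in $\mathcal N(M)$. Let $R=WHW^T$ be the whitened template, and define
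\begin{equation}\label{K}
K_{ab}=\begin{cases}
J_aJ_b,&a,b\text{ at different sites},\\[4pt]
J_aJ_b\,\dfrac{(J_a-1)(J_b-1)}{J_aJ_b-1},&a,b\text{ at the same site, including }a=b,
\end{cases}
\end{equation}
\begin{equation}\label{I}
\I=\frac12{\sum_{a,b,k}}'K_{ab}\,R_{ab}(k)^2 .
\end{equation}
The prime omits the terms with $a=b$ and $k=0$.

\begin{theorem}
Fix a noise model in some $\mathcal N(M)$ and let $\theta=h/\sqrt N$, with $h>0$.
\begin{enumerate}
\item[(a)] The detection probability of every blind test has limit superior at most $\Phi(h\sqrt\I-z_\alpha)$.
\item[(b)] The test (\ref{test}) below, which uses only the data, the template and the list of sites, is blind. If $\I>0$, its detection probability converges to $\Phi(h\sqrt\I-z_\alpha)$.
\end{enumerate}
\end{theorem}

Some non-Gaussianity is indispensable. If a single site has Gaussian noise, then signal plus noise is again a Gaussian noise with another spectrum. A test that is valid for all such spectra then detects with probability at most $\alpha$.

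\section{Signal Analysis}

We first identify the part of the likelihood that no change of the noise can imitate, which proves (a). We then construct the test, prove (b) and evaluate the threshold.

Put $L=\lceil\log^2N\rceil$ and $\delta=N^{-1/2}$, and let $\av{\cdot}$ denote the average over cyclic time translations. We use three standard facts.

\begin{enumerate}
\item[(A)] If $F$ depends on at most four source samples, then $\operatorname{Var}\av F\le16\,\E F^2/N$. Indeed, each translate of $F$ shares a sample with at most 16 translates.
\item[(B)] Let $X_t$ be centered variables whose dependency graph has neighborhoods of size at most $n$, and let $\sigma^2=\operatorname{Var}\sum X_t$. The Wasserstein distance from $\sum X_t/\sigma$ to $N(0,1)$ is at most a universal constant times
\[
n^2\sigma^{-3}\sum\E|X_t|^3+n^{3/2}\sigma^{-2}\Big(\sum\E X_t^4\Big)^{1/2}
\]
\cite[Sect.~3.2]{Ross}.
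\item[(C)] Suppose that $(S_N,\log dQ_N/dP_N)$ is asymptotically normal under $P_N$, and that the second component has limiting mean equal to minus half its limiting variance. Then $P_N$ and $Q_N$ are mutually contiguous. Under $Q_N$ the normal limit of $S_N$ is shifted by the limiting covariance of the two components (Le Cam's lemmas \cite[Ch.~6]{vdV}).
\end{enumerate}
Exponential tails of filters beyond lag $L$ are smaller than every power of $N$. We call such quantities negligible.

\paragraph{The efficient statistic.}
Define
\[
\eta_a(u)=\psi_a(u)-u,\qquad \chi_a(u)=\psi_a(u)-J_au,\qquad w_{ab}=\frac1{J_aJ_b-1},
\]
\begin{equation}\label{q}
q_{ab}(u,v)=\begin{cases}
\psi_a(u)\psi_b(v),&\text{different sites},\\
(1+w_{ab})\,\eta_a(u)\eta_b(v)-w_{ab}\,\chi_a(u)\chi_b(v),&\text{same site}.
\end{cases}
\end{equation}
From (\ref{stein}), for each source,
\[
\E[\eta\eps]=\E[\chi\psi]=0,\qquad \E\eta^2=\E[\eta\chi]=J-1,\qquad \E\chi^2=J(J-1).
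\]
Let $u,v$ be independent samples of sources $a,b$ at the same site, and write $w=w_{ab}$. Then $q_{ab}$ is orthogonal to $\psi_a(u)v$ and to $u\psi_b(v)$. Moreover
\[
\E q_{ab}^2=(J_a-1)(J_b-1)\big[(1+w)^2-2w(1+w)+w^2J_aJ_b\big]=K_{ab},
\]
because the bracket equals $1+w=wJ_aJ_b$. Expanding (\ref{q}) gives
\begin{equation}\label{split}
\psi_a(u)\psi_b(v)=q_{ab}(u,v)+\beta_{ab}\psi_a(u)v+\beta_{ba}u\psi_b(v),\qquad \beta_{ab}=wJ_b(J_a-1).
\end{equation}
For different sites, $\E q_{ab}^2=K_{ab}$ is immediate and (\ref{split}) holds with $\beta_{ab}=0$.

A sample index on $q$, $\beta$, $J$ or $\kappa$ stands for its channel. Set
\begin{equation}\label{Sstar}
S=\frac1{2\sqrt N}\sum_{i\ne j}R_{ij}\,q_{ij}(\eps_i,\eps_j).
\end{equation}
Each $q_{ij}$ has mean zero in either argument when the other is fixed. Terms belonging to different pairs $\{i,j\}$ are therefore uncorrelated, and $\operatorname{Var}S\to\I$.

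\paragraph{The likelihood of a weak background.}
The next lemma treats the signal and a change of the noise filter together. Let $P_N$ be the law of $\eps$, and write $\psi_i=\psi_a(y_i)$ for $i=(a,t)$.

\begin{lemma}\label{lan}
Let $R$ be any positive semidefinite block-circulant matrix and $C$ any block-circulant matrix with zero diagonal. Suppose that their entries converge as $N\to\infty$ and decay exponentially with the lag, uniformly in $N$. Let $P_N(R,C)$ be the law of
\[
y=(I-\theta C)^{-1}(\eps+\sqrt\theta\,g),
\]
where $g\sim N(0,R)$ is independent of $\eps$ and $\theta=h/\sqrt N$. Then, under $P_N$,
\[
\log\frac{dP_N(R,C)}{dP_N}=h\Delta(R,C)-\frac{h^2}2\sigma^2(R,C)+o_P(1),
\]
where
\[
\Delta(R,C)=\frac1{\sqrt N}\Big[\sum_{i\ne j}\big(\tfrac12R_{ij}\psi_i\psi_j+C_{ij}\psi_iy_j\big)+\tfrac12\sum_iR_{ii}(\psi_i^2-\psi_i')\Big]
\]
and $\sigma^2(R,C)=\lim\operatorname{Var}\Delta(R,C)$. Any finite set of these statistics, together with $S$, is asymptotically jointly normal.
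\end{lemma}

The statistic $\Delta(R,0)$ is the locally optimal statistic of \cite[Eq.~(3.7)]{ACFR}.

\begin{proof}
For the last assertion, truncate at lag $L$ and apply (B) to linear combinations. The fourth moments are finite because $\psi_a$ grows at most linearly.

The likelihood ratio is
\[
\Lambda=\det(I-\theta C)\ \E_g\exp\sum_i\big[\ell_i(y_i)-\ell_i(y_i-u_i)\big],\qquad u=\theta Cy+\sqrt\theta\,g .
\]
We bound it from below and then use $\E\Lambda=1$.

Put $D=\operatorname{diag}(\psi_i')$. Let $Q$ be the law of $g$ tilted by $\exp(\sqrt\theta\,\psi^Tg-\theta g^TDg/2)$, with normalizing constant $Z$. Gaussian integration gives $Q=N(\sqrt\theta\,\Sigma\psi,\Sigma)$, where $\Sigma=R(I+\theta DR)^{-1}$, and
\[
\log Z=\tfrac\theta2\psi^T\Sigma\psi-\tfrac12\log\det(I+\theta DR).
\]
Since $D$ is bounded, $\Sigma=R-\theta RDR+O(\theta^2)$ in the operator norms of both $\ell^2$ and $\ell^\infty$. The eighth moment gives $\max_i(|y_i|+|\psi_i|)=o_P(N^{1/8})$. Under $Q$, the vector $u$ therefore has covariance $\theta\Sigma$ and mean $\mu=\theta(Cy+\Sigma\psi)$, with $\max_i|\mu_i|=o_P(N^{-3/8})$.

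The summand in the exponent of $\Lambda$ is
\[
\psi_iu_i-\tfrac12\psi_i'u_i^2+\tfrac16\psi_i''u_i^3-\tfrac1{24}\psi_i'''u_i^4+O(|u_i|^5).
\]
Change the measure to $Q$ and apply Jensen's inequality. We may use $\E_Qu_i^3=3\theta\Sigma_{ii}\mu_i$ and $\E_Qu_i^4=3\theta^2\Sigma_{ii}^2$, and omit the fifth-order term, because
\[
\sum_i\big(|\mu_i|^3+\theta\mu_i^2+\E_Q|u_i|^5\big)=o_P(1).
\]
Expanding both determinants to second order, and writing $\zeta=R\psi+Cy$, we obtain
\[
\log\Lambda\ge h\Delta+\theta^2B+o_P(1),
\]
\[
B=-\tfrac12\operatorname{tr}C^2+\tfrac14\operatorname{tr}(DR)^2
+\sum_i\Big(-\tfrac12\psi_i'\zeta_i^2+\tfrac12\psi_i''R_{ii}\zeta_i-\tfrac18\psi_i'''R_{ii}^2\Big).
\]
The quantity $B/N$ is an absolutely summable combination of time averages. Hence $(B-\E B)/N\to0$ in probability, by (A).

The terms of $\E B$ that involve two distinct indices sum to
\[
-\tfrac12\sum_{i\ne j}\Big(\tfrac12R_{ij}^2J_iJ_j+2R_{ij}C_{ij}J_i+C_{ij}^2J_i+C_{ij}C_{ji}\Big).
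\]
This is $-1/2$ times the variance of the first sum in $\sqrt N\Delta$. By (\ref{stein}),
\[
\E\psi'''=\E[\psi''\psi]=\E[\psi'\psi^2]-\E\psi'^2,\qquad \E\psi^4=3\E[\psi'\psi^2].
\]
The coefficient of $R_{ii}^2$ in $\E B$ is therefore
\[
\tfrac14\E\psi'^2-\tfrac12\E[\psi'\psi^2]+\tfrac38\E[\psi''\psi]=-\tfrac18\E(\psi^2-\psi')^2 .
\]
The two sums in $\Delta$ are uncorrelated, so $\E B=-\frac N2\operatorname{Var}\Delta$.

We have shown that $\Lambda\ge\Lambda_0(1-o_P(1))$, where $\Lambda_0=e^{h\Delta-h^2\sigma^2/2}$. The variable $\Lambda_0$ converges in law to a positive variable $Y$ of mean one. For any constant $c>0$,
\[
\E(\Lambda-\Lambda_0)_+\le1-\E\min(\Lambda_0,c)+\E\big(\min(\Lambda_0,c)-\Lambda\big)_+\longrightarrow1-\E\min(Y,c).
\]
Letting $c\to\infty$ gives $\Lambda-\Lambda_0\to0$ in probability, which proves the lemma.
\end{proof}

\begin{proof}[Proof of part (a)]
With the signal present, $Wx$ has law $P_N(R,0)$. Let $R^\circ$ be the diagonal part of $R$, and put $C_{ij}=\beta_{ij}R_{ij}$ for $i\ne j$ and $C_{ii}=0$. If $Wx$ has law $P_N(R^\circ,C)$, then
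\[
x=A(I-\theta C)^{-1}\eps',
\]
where the $\eps'_i$ are independent and each is $\eps_i$ plus a Gaussian of variance $\theta R_{ii}$. These data contain no signal.

We check that, after $\eps'$ is rescaled to unit variance, this noise lies in one class $\mathcal N(M')$ for all large $N$. The filter $C$ does not couple sites. The Neumann series of $(I-\theta C)^{-1}$ converges in an exponentially weighted $\ell^1$ norm, which gives the filter conditions. The moment and kurtosis conditions persist as $\theta\to0$.

The new density is $\E e^{-\ell(u-\nu\xi)}$, with $\xi\sim N(0,1)$ and $\nu^2=\theta R_{ii}$. Its logarithmic derivatives of orders $2$ to $5$ are finite signed sums of joint cumulants of $\ell',\dots,\ell^{(5)}$. These are evaluated at $u-\nu\xi$, under the law of $\xi$ tilted by $e^{-\ell(u-\nu\xi)}$, and $\ell'$ occurs only in cumulants of order at least two. The potential of the tilted law has second derivative at least $1-\nu^2M\ge1/2$, so its central moments are bounded uniformly in $u$. Since $\ell'$ is Lipschitz and the higher derivatives are bounded, all these cumulants are bounded.

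By (\ref{split}) and the orthogonality stated before it,
\begin{equation}\label{orth}
\Delta(R,0)=S+\Delta(R^\circ,C),\qquad \operatorname{Cov}\big(S,\Delta(R^\circ,C)\big)=0 .
\end{equation}
Lemma \ref{lan} now gives
\[
\log\frac{dP_N(R,0)}{dP_N(R^\circ,C)}=hS-\tfrac12h^2\I+o_P(1).
\]
By (C), this also holds under $P_N(R^\circ,C)$, and under that law $S$ tends to $N(0,\I)$. A blind test has asymptotic false alarm probability at most $\alpha$ along this sequence of noise models. The Neyman--Pearson lemma then bounds its limiting power by $\Phi(h\sqrt\I-z_\alpha)$.
\end{proof}

\paragraph{The algorithm.}
The test has three steps.

\emph{1. Delay embedding and ICA.} Let $\mathcal V$ be the set of filters $V$ that do not couple sites, vanish beyond lag $L$ and satisfy $|V|_1\le L$. The output $y=Vx$ at time $t$ is a linear function of the delay vector $(x_{t-L},\dots,x_{t+L})$. Consider the numbers
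\[
|\av{y_iy_j}-\delta_{ij}|,\qquad
\big|\av{y_i^2y_jy_l}-\av{y_i^2}\av{y_jy_l}-2\av{y_iy_j}\av{y_iy_l}\big|\quad\text{with }(j,l)\ne(i,i),
\]
where $i$ is at time $0$ and $j,l$ are within lag $4L$ of it. Choose, measurably, a filter $\hat W\in\mathcal V$ that minimizes the largest of them. From now on $y=\hat Wx$ and $\hat R=\hat WH\hat W^T$.

\emph{2. Scores.} Enumerate the positive rationals as $\omega_1,\omega_2,\dots$ with $\omega_n\le n$. Let $\tau(u)$ be the vector of the functions $\cos\omega_nu$ and $\sin\omega_nu$, $n\le L$. Let $\Gamma_a$ be the empirical covariance matrix of $\tau(y_a)$. Put
\[
\hat\psi_a(u)=c_a^T\big(\tau(u)-\av{\tau(y_a)}\big),\qquad c_a=(\Gamma_a+I/L)^{-1}\av{\tau'(y_a)},
\]
\[
\hat J_a=\av{\hat\psi_a'(y_a)},\qquad
\hat\eta_a(u)=\hat\psi_a(u)-\av{y_a\hat\psi_a(y_a)}\,u,\qquad
\hat\chi_a(u)=\hat\psi_a(u)-\hat J_au .
\]
Define $\hat q_{ab}$ by (\ref{q}) with these functions and with $\hat w_{ab}=1/\max(\hat J_a\hat J_b-1,1/L)$.

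\emph{3. Decision.} Compute
\[
\hat S=\frac1{2\sqrt N}\sum_{i\ne j}\hat R_{ij}\hat q_{ij}(y_i,y_j),\qquad
\hat\I=\frac12{\sum_{a,b,k}}'\hat R_{ab}(k)^2\,\frac1{N^2}\sum_{t,t'}\hat q_{ab}(y_{a,t},y_{b,t'})^2 .
\]
Claim a detection when
\begin{equation}\label{test}
\hat S>z_\alpha\,(\hat\I+1/L)^{1/2}.
\end{equation}

Both $\hat S$ and $\hat\I$ are unchanged if outputs are permuted within a site, delayed or reversed in sign. The usual ambiguities of ICA are therefore harmless.

\paragraph{Accuracy of the algorithm.}
In the next two lemmas $\theta=0$. We write $X=\Ot(r)$ if, for some constant $c$, the probability that $|X|>rL^c$ tends to zero uniformly over $\mathcal N(M)$.

By (A), Chebyshev's inequality and a union bound, $\av F-\E F=\Ot(\delta)$ holds simultaneously for any $L^{O(1)}$ fixed functions $F$ as in (A) with $\E F^2\le L^{O(1)}$. This simultaneous bound will allow the coefficients multiplying these averages to depend on the data. Since $\max_i|\eps_i|\le N$ with probability tending to one, negligible filter tails may be discarded throughout.

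\begin{lemma}\label{demix}
After permutations within sites, delays and sign changes of the outputs, $\hat W=(I+\Xi)W$ with $|\Xi|_1=\Ot(\delta)$. The filter $\Xi$ does not couple sites and is negligible beyond lag $4L$.
\end{lemma}

\begin{proof}
For $V\in\mathcal V$, the filter $G=VA$ has $|G|_1=\Ot(1)$ and is negligible beyond lag $2L$. The covariances and cumulants of $Vx=G\eps$ are
\[
(GG^T)_{jl},\qquad \operatorname{cum}(y_i,y_i,y_j,y_l)=(GD_iG^T)_{jl},\qquad D_i=\operatorname{diag}_n(\kappa_nG_{in}^2).
\]
They are negligible at lags beyond $4L$. By multilinearity and (A), their empirical versions differ from them by $\Ot(\delta)$, uniformly in $V$.

The truncation of $W$ belongs to $\mathcal V$ for large $N$, and it makes the criterion of step 1 equal to $\Ot(\delta)$. The minimizer does at least as well. Thus $G=\hat WA$ satisfies, in operator norm,
\[
GG^T=I+\Ot(\delta),\qquad GD_iG^T=\lambda_ie_ie_i^T+\Ot(\delta),\qquad \lambda_i=\sum_n\kappa_nG_{in}^4 ,
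\]
where $e_i$ is a coordinate vector. Hence $G^{-1}=G^T+\Ot(\delta)$. For the row $g=G^Te_i$ this gives
\[
D_i=\lambda_igg^T+\Ot(\delta).
\]
Since $\|g\|_2=1+\Ot(\delta)$ and $\|g\|_1=\Ot(1)$, the entry $g_n$ of largest modulus satisfies $1/|g_n|=\Ot(1)$. Take column $n$ of the last equation and divide by $g_n$:
\[
\|\kappa_ng_ne_n-\lambda_ig\|_2=\Ot(\delta).
\]
Entry $n$ of this vector shows that $\lambda_i=\kappa_n+\Ot(\delta)$. As $|\kappa_n|\ge1/M$, it follows that $g=\pm e_n+\Ot(\delta)$. This also holds in $\ell^1$, because $g$ has only $O(L)$ non-negligible entries.

Two output channels cannot select the same source channel. Otherwise one row of $G$ would be nearly parallel to a time translate of another, contradicting $GG^T=I+\Ot(\delta)$. The selected delays are at most $2L$, and removing them proves the lemma.
\end{proof}

Align the outputs as in Lemma \ref{demix}. Let $\bar\psi,\bar\eta,\bar\chi,\bar J,\bar w,\bar q$ be the deterministic objects obtained in step 2 when averages over $y_a$ are replaced by expectations over $\eps_a$. They depend on $N$. By construction,
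\begin{equation}\label{exact}
\E\bar\psi_a=\E\bar\eta_a=\E\bar\chi_a=0,\qquad \E[\eps\bar\eta_a]=0,\qquad \E\bar\chi_a'=0 .
\end{equation}
These identities are exact, however poorly $\bar\psi_a$ approximates $\psi_a$. Define $\bar S$ by (\ref{Sstar}) with $\bar q$ in place of $q$. Its variance is $\bar\I=\frac12\sum'R_{ab}(k)^2\,\E\bar q_{ab}^2$.

\begin{lemma}\label{plug}
$\hat S-\bar S=\Ot(\delta)$ and $\hat\I-\bar\I=\Ot(\delta)$.
\end{lemma}

\begin{proof}
We have $y=\eps+\Xi\eps$ and $\hat R=(I+\Xi)R(I+\Xi)^T$. Therefore $|\hat R-R|_1=\Ot(\delta)$, and both templates are negligible beyond a lag $O(L)$. Minkowski's inequality gives $\av{(y_a-\eps_a)^4}^{1/4}=\Ot(\delta)$.

The functions in $\tau$ and their first two derivatives are bounded by $L^2$. Also $\|(\Gamma_a+I/L)^{-1}\|\le L$, and $z\mapsto1/\max(z,1/L)$ has Lipschitz constant $L^2$. By (A), all the averages and coefficients in step 2 are thus $\Ot(1)$ and within $\Ot(\delta)$ of their barred versions. The double sum in $\hat\I$ is a combination of products of one-channel averages of the same kind. This proves the claim for $\hat\I$.

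Let $f$ be one of $\psi,\eta,\chi$. The difference $\hat f_a-\bar f_a$ is a combination of $1$, $u$ and the entries of $\tau(u)$, with coefficients $\Ot(\delta)$. Taylor's formula gives
\[
\hat f_a(y_i)=\bar f_a(\eps_i)+r_i+r_i^*,\qquad
r_i=(\hat f_a-\bar f_a)(\eps_i)+\bar f_a'(\eps_i)(\Xi\eps)_i,
\]
with $\av{r_i^2}=\Ot(\delta^2)$ and $\av{r_i^{*2}}=\Ot(\delta^4)$. For $i\ne j$ in channels $a,b$, at lag $O(L)$, the Cauchy--Schwarz inequality yields
\[
\av{\hat f_a(y_i)\hat f_b(y_j)}-\av{\bar f_a(\eps_i)\bar f_b(\eps_j)}
=\av{r_i\bar f_b(\eps_j)}+\av{\bar f_a(\eps_i)r_j}+\Ot(\delta^2).
\]
The first average on the right is a combination, with coefficients $\Ot(\delta)$, of $L^{O(1)}$ averages of two kinds:
\[
\av{F(\eps_i)\bar f_b(\eps_j)},\qquad \av{\bar f_a'(\eps_i)\,\eps_n\,\bar f_b(\eps_j)}.
\]
Here $F$ is $1$, $u$ or an entry of $\tau$, and $n$ is at the site of $i$.

The first kind has mean zero by (\ref{exact}). So does the second, unless $n=j$, in which case its mean is $\E\bar f_a'\cdot\E[\eps\bar f_b]$. The case $n=j$ arises only when $a$ and $b$ share a site. Then (\ref{q}) uses only $f=\eta$, for which the second factor vanishes, and $f=\chi$, for which the first factor vanishes.

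All these averages are therefore $\Ot(\delta)$ by (A), and $\av{r_i\bar f_b(\eps_j)}=\Ot(\delta^2)$. The other cross term is symmetric. Finally $\av{\bar f_a(\eps_i)\bar f_b(\eps_j)}=\Ot(\delta)$, so replacing $\hat R,\hat w$ by $R,\bar w$ costs another $\Ot(\delta^2)$. Summing over channels and lags and multiplying by $\sqrt N$ gives the claim for $\hat S$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\theta=0$. By Lemma \ref{plug}, a detection implies
\[
\bar S>z_\alpha\big(\bar\I+1/(2L)\big)^{1/2},
\]
except on an event of uniformly vanishing probability. If $\bar\I<L^{-2}$, Chebyshev's inequality bounds the probability of this by $2/(z_\alpha^2L)$. If $\bar\I\ge L^{-2}$, truncate $\bar S$ at lag $L$. It is then a sum of $N$ terms with dependency neighborhoods of size $O(L)$ and fourth moments at most $L^{O(1)}/N^2$. By (B), $\bar S/\bar\I^{1/2}$ is within $L^{O(1)}\delta$ of $N(0,1)$ in Wasserstein distance. The false alarm probability is thus at most $\alpha+o(1)$ uniformly over $\mathcal N(M)$, and the test is blind.

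Now fix the noise model. By (\ref{stein}), $\bar\psi_a$ minimizes
\[
\E(\varphi-\psi_a)^2+\|c\|_2^2/L\qquad\text{over}\quad \varphi=c^T(\tau-\E\tau).
\]
Trigonometric polynomials with rational frequencies are dense in $L^2(e^{-\ell_a}du)$. Indeed, if $F$ is orthogonal to all of them, the continuous Fourier transform of $Fe^{-\ell_a}$ vanishes on the rationals, so $F=0$. Since $\E\psi_a=0$, we obtain $\bar\psi_a\to\psi_a$ in $L^2$.

It follows that $\E[\eps\bar\psi_a]\to1$ and $\bar J_a=\E[\bar\psi_a\psi_a]\to J_a>1$. Hence $\bar q_{ab}\to q_{ab}$ in $L^2$, so $\operatorname{Var}(\bar S-S)\to0$ and $\bar\I\to\I$. By Lemma \ref{plug},
\[
\hat S=S+o_P(1),\qquad \hat\I=\I+o_P(1),
\]
where $S$ is evaluated on $Wx$. Contiguity transfers both statements to $\theta=h/\sqrt N$. By (\ref{orth}), $\operatorname{Cov}(S,\Delta(R,0))\to\I$. Fact (C) then shows that $\hat S$ tends to $N(h\I,\I)$, which gives the stated detection probability.
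\end{proof}

The same limit shows that, for $\I>0$, the estimate $\hat\theta=\hat S/(\sqrt N\hat\I)$ satisfies $\sqrt N(\hat\theta-\theta)\to N(0,1/\I)$.

\paragraph{The minimum detectable background.}
Let $f_c$ be the Nyquist frequency, so that $N=2f_cT$, and let $\tilde R(f)$ be the Fourier series of $R(k)$. The limiting detection probability is $\Phi(\rho-z_\alpha)$, where $\rho^2=\theta^2N\I$. Parseval's identity gives
\begin{equation}\label{snr}
\rho^2=\theta^2\,T\sum_{a,b}K_{ab}\int_0^{f_c}\big|\tilde R_{ab}(f)-\delta_{ab}R_{aa}(0)\big|^2df .
\end{equation}

Consider first one right-angled interferometer with one-sided noise spectrum $P(f)$. The CSB contributes $3H_0^2\Omega_{GW}(f)/(10\pi^2f^3)$ to its spectrum \cite{AR}. Write $\Omega_{GW}(f)=\Omega_0F(f)$, where the shape $F$ includes cutoffs that make the template admissible. Put $r(f)=F(f)/(f^3P(f))$, and let $\bar r$ be its mean over $[0,f_c]$. The smallest amplitude that reaches a prescribed $\rho$ is, asymptotically,
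\begin{equation}\label{thr}
\Omega_{0,\min}=\frac{10\pi^2\rho}{3H_0^2}\left[K\,T\int_0^{f_c}(r-\bar r)^2\,df\right]^{-1/2},
\qquad K=\frac{J^2(J-1)}{J+1}.
\end{equation}
This is finite unless the signal and noise spectra are proportional. Table \ref{tab} evaluates the dependence on the source distribution.

Consider next a network with one detector per site. Give the standard cross-correlation the true filters, and give the GCC both the true filters and the true densities. Their statistics are the cross-site part of (\ref{Sstar}), with $q=uv$ and $q=\psi_a(u)\psi_b(v)$ respectively. In each case the variance equals the covariance with $\Delta(R,0)$. By (C), their informations are therefore
\[
\I_{CC}=\sum_{a<b}\sum_kR_{ab}(k)^2,\qquad \I_{GCC}=\sum_{a<b}J_aJ_b\sum_kR_{ab}(k)^2 .
\]
The blind test attains
\[
\I=\I_{GCC}+\frac12\sum_a\frac{J_a^2(J_a-1)}{J_a+1}\sum_{k\ne0}R_{aa}(k)^2 .
\]
This strictly exceeds $\I_{GCC}$ unless the signal and noise spectra are proportional in every detector. For two identical detectors with overlap reduction function $\gamma(f)$,
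\[
\frac{\I}{\I_{GCC}}=1+\frac{J-1}{J+1}\,\frac{\int(r-\bar r)^2df}{\int\gamma^2r^2df}.
\]
The gain is thus largest for backgrounds at frequencies where the overlap is small.

Finally, consider channels at the same site. Cross-correlation has no false alarm guarantee there, because the noise may be correlated. The blind test keeps its guarantee. By (\ref{K}), it retains the fraction $(J_a-1)(J_b-1)/(J_aJ_b-1)$ of the information that the pair would supply if the couplings were known. The $\chi_a\chi_b$ term in (\ref{q}) matters here. Correlating only the nonlinear parts $\eta_a\eta_b$ would give the weight $(J_a-1)(J_b-1)$, which is quadratic in a small common excess $J-1$, whereas $K_{ab}$ is linear in it.

\begin{table}[ht]
\centering
\caption{Values of the closed formula for $K$ in (\ref{thr}). The last column is the single-detector threshold divided by the standard cross-correlation threshold of two coincident, coaligned detectors with independent noises of the same spectrum, when $f_c\bar r^2\ll\int r^2df$.}
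\label{tab}
\begin{tabular}{lccc}
\hline\hline
Source distribution & $J$ & $K$ & $(2/K)^{1/2}$\\
\hline
Gaussian (limiting case) & $1$ & $0$ & $\infty$\\
Student, 10 degrees of freedom & $55/52$ & $0.031$ & $8.0$\\
Logistic & $\pi^2/9$ & $0.055$ & $6.0$\\
Gaussian mixture with $J=3/2$ & $3/2$ & $0.45$ & $2.1$\\
Gaussian mixture with $J=2$ & $2$ & $1.33$ & $1.2$\\
Gaussian mixture with $J=3$ & $3$ & $4.5$ & $0.67$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

Under the linear ICA noise model, independence and non-Gaussianity suffice to detect a Gaussian CSB, even with one interferometer whose noise spectrum is unknown. Equation (\ref{snr}) is the best weak-signal sensitivity of any blind method, and the test (\ref{test}) attains it with a controlled false alarm probability. It replaces the visual threshold of \cite{Izzo}, whose numerical values refer to sinusoid-like signals and are not directly comparable.

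The result depends on the noise model, which has as many sources as channels at each site. Gaussian noise that passes through the same filter as a source is allowed, since it is part of that source's density. A Gaussian instrumental component with a different spectrum is not covered, and it can imitate the background in the same-site terms. The model would therefore have to be validated before a detection based on those terms could be claimed.

The statements are asymptotic and concern stationary noise with cyclic filters. We have run no simulations and analyzed no data. We make no claim about the running time of step 1, which may be replaced by any demixing algorithm with the accuracy stated in Lemma \ref{demix}. Performance on finite records, and the extension to more sources than channels, remain open.

\begin{thebibliography}{99}
\bibitem{AR} B. Allen and J. D. Romano, Phys. Rev. D 59, 102001 (1999).
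\bibitem{Izzo} L. Izzo, S. Capozziello and M. De Laurentis, \emph{Detecting the Cosmological Stochastic Background of Gravitational Waves with FastICA}, arXiv preprint (2009).
\bibitem{ACFR} B. Allen, J. D. E. Creighton, \'E. \'E. Flanagan and J. D. Romano, Phys. Rev. D 65, 122002 (2002), arXiv:gr-qc/0105100.
\bibitem{Himemoto} Y. Himemoto, A. Taruya, H. Kudoh and T. Hiramatsu, Phys. Rev. D 75, 022003 (2007).
\bibitem{MR} L. Martellini and T. Regimbau, arXiv:1509.04802.
\bibitem{Baghi} Q. Baghi et al., arXiv:2302.12573.
\bibitem{Muratore} M. Muratore, J. Gair and L. Speri, arXiv:2308.01056.
\bibitem{Janssens} K. Janssens, arXiv:2305.02694.
\bibitem{Morisaki} S. Morisaki, J. Yokoyama, K. Eda and Y. Itoh, arXiv:1605.01983; KAGRA Collaboration, arXiv:2206.05785.
\bibitem{LR} K. S. Lii and M. Rosenblatt, Ann. Statist. 10, 1195 (1982).
\bibitem{SW} O. Shalvi and E. Weinstein, IEEE Trans. Inform. Theory 36, 312 (1990).
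\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press (1998).
\bibitem{AC} S. Amari and J.-F. Cardoso, IEEE Trans. Signal Process. 45, 2692 (1997).
\bibitem{ZAC} L.-Q. Zhang, S. Amari and A. Cichocki, Signal Processing 81, 2535 (2001).
\bibitem{CB} A. Chen and P. J. Bickel, Ann. Statist. 34, 2825 (2006).
\bibitem{Cox} D. D. Cox, Ann. Inst. Statist. Math. 37, 271 (1985).
\bibitem{Hyv} A. Hyv\"arinen, J. Mach. Learn. Res. 6, 695 (2005).
\bibitem{Ross} N. Ross, \emph{Fundamentals of Stein's method}, Probab. Surveys 8, 210 (2011).
\end{thebibliography}

\end{document}
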